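\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Con}[Thm]{Conjecture}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{\bf Remark}
\newtheorem{Eg}[Thm]{\bf Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sn}[1]{[\![#1]\!]}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\TV}{d_{TV}}

\title{Conditional multivariate limit theorems under long-range dependence}
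\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sums of short-range dependent and of long-range dependent functions of one stationary Gaussian series are known to have independent limits. We ask whether the short-range sums still converge to Brownian motion when one conditions on the \emph{exact} values of the long-range sums at any $o(N)$ of the $N$ time points. Under a standard lower bound on the spectral density, we give a necessary and sufficient condition for this, for arbitrary Hermite ranks and with no regularity assumed on the functions. We also characterize when the conditional convergence holds in total variation. For polynomials, the range $o(N)$ cannot be enlarged. For conditioning on linear statistics, we obtain a necessary and sufficient condition with no spectral assumption, and deduce that the general result does require one.
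\end{abstract}

\noindent\textbf{AMS Classification:} 60G18, 60F05, 60F17

\section{Introduction}

Functions of a long-memory Gaussian series behave in two different ways. Those of high Hermite rank are short-range dependent (SRD), and their sums approach Brownian motion \cite{BM}. Those of low rank are long-range dependent (LRD), and their sums approach Hermite processes \cite{DM,Taqqu}. Using \cite{NR}, Bai and Taqqu \cite[Theorem 3.6]{BT} proved that the two kinds of sums converge jointly to independent limits when the low ranks are $1$ or $2$. Their conjecture that this holds for all ranks was confirmed by Nourdin, Nualart and Peccati \cite{NNP}. Tudor \cite{Tudor1,Tudor2} later obtained Wasserstein bounds and stable versions of such independence. Tightness of the SRD part is now known under finite variance alone \cite{MZ,BH}, following \cite{NN,MPZ}.

These results test the LRD part through continuous functions of its normalized values. For polynomials and a fixed number of time points, measurable test functions can be reached through \cite{NNPoly,LNNT}. None of this tells us what happens when we condition on a long record of observed values. Indeed, the normalization of the LRD part erases terms of order $\sqrt N$, which is the scale of the SRD part. We shall see that a single exact LRD sum may determine an SRD sum, even though their limits are independent. Our purpose is to find how much of the LRD part can be observed without affecting the limit of the SRD part.

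We work in the setting of \cite{BT}. Let $\{X_n\}_{n\in\mathbb Z}$ be a centered stationary Gaussian series with unit variance and auto-covariance
\begin{equation}\label{e:cov}
\gamma(n)=L(n)n^{2d-1},\qquad n\ge1,
\end{equation}
where $0<d<1/2$ and $L$ is slowly varying. Given a vector $\bG=(G_1,\ldots,G_J)$ of centered square-integrable SRD functions and a vector $\bg=(g_1,\ldots,g_{J'})$ of Borel functions, typically LRD, put
\[
\bS_N(t)=\frac1{\sqrt N}\sum_{n=1}^{[Nt]}\bG(X_n),\quad 0\le t\le1,
\qquad\qquad \bT(n)=\sum_{i=1}^n\bg(X_i).
\]
A \emph{design} is a deterministic choice of integers $0=n_0<n_1<\cdots<n_{M_N}=N$, depending on $N$. Its \emph{blocks} are the intervals $(n_{i-1},n_i]$. Nothing is assumed about their lengths. We condition on
\[
\cF_N=\sigma\big(\bT(n_1),\ldots,\bT(n_{M_N})\big)
\qquad\text{or}\qquad
\cF_N^*=\cF_N\vee\sigma(X_n:\ n\le0\text{ or }n>N).
\]
We obtain necessary and sufficient conditions for the conditional law of $\bS_N$ to keep its Brownian limit in four cases:
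\begin{enumerate}[(a)]
\item conditioning on arbitrary linear statistics, under \eqref{e:cov} alone (Theorem \ref{t:lin});
\item conditioning on $\cF_N$ or $\cF_N^*$, for arbitrary $\bg$ and any design with $M_N=o(N)$ (Theorem \ref{t:main}, the main result);
\item the same with convergence in total variation (Theorem \ref{t:tv});
\item LRD polynomials $\bg$ of distinct ranks and arbitrary designs, where the condition is $M_N=o(N)$ (Theorem \ref{t:poly}).
\end{enumerate}
Case (a) already contains the independence statements of \cite[Theorem 3.6 and Conjecture 3.7]{BT}. Cases (b)--(d) use a lower bound on the spectral density which holds in the usual models. We show that some spectral assumption is unavoidable, but we do not identify the weakest one.

Section \ref{s:review} fixes notation and recalls the unconditional results. The conditional results are stated in Section \ref{s:results} and proved in Section \ref{s:proofs}. Appendix \ref{a:V} computes the space which appears in the main theorem, and Appendix \ref{a:fourier} contains two lemmas on Fourier coefficients.

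\section{Review of the unconditional results}\label{s:review}

Let $\cH$ be the space of centered functions in $L^2(\phi)$, where $\phi$ is the standard Gaussian measure. The Hermite polynomials $H_m$, $m\ge1$, form an orthogonal basis of $\cH$. The \emph{Hermite rank} of a function is the index of its first nonzero coefficient. Set
\[
\kappa=\min\Big\{k:\ \sum_{n}|\gamma(n)|^k<\infty\Big\}\ge2,
\qquad \cS=\overline{\mathrm{span}}\{H_m:\ m\ge\kappa\}.
\]
The functions in $\cS$ are called SRD, and \emph{the components of $\bG$ always belong to $\cS$}. Functions of rank less than $\kappa$ are called LRD. This includes the boundary rank $k=1/(1-2d)$ when $\sum|\gamma(n)|^k$ diverges.

Define a bounded operator $\Lambda$ on $\cS$ by $\Lambda H_m=s_mH_m$, where $s_m=\sum_{n\in\mathbb Z}\gamma(n)^m$. For $G,h\in\cS$ we have
\begin{equation}\label{e:sigma}
\sigma(G,h):=\sum_{n\in\mathbb Z}\E G(X_0)h(X_n)=\langle\Lambda G,h\rangle,
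\qquad \Big\|\sum_{n=1}^NG(X_n)\Big\|_2^2\le CN\|G\|^2 .
\end{equation}
Here and below, $C$ and $c$ denote positive constants which may change from line to line.

\begin{Thm}\label{t:BM}\textbf{(SRD Case.)}
The process $\bS_N$ converges weakly in $D[0,1]^J$, with the Skorokhod topology, to a Brownian motion $\bB$ with $\E B_i(s)B_j(t)=(s\wedge t)\sigma(G_i,G_j)$.
\end{Thm}

See \cite{BM} and \cite[Section 4.1]{BT} for the finite-dimensional distributions, and \cite[Corollary 1.4]{MZ} for tightness. The next theorem, from \cite{BT,NNP}, is the one we strengthen. It is not used in our proofs.

\begin{Thm}\label{t:old}\textbf{(Mixed Case.)}
Let $g_j\in\cH$ have rank $k_j<1/(1-2d)$, and let $\mathbf L_N(t)$ be $\bT([Nt])$ with each component divided by its standard deviation at $t=1$. Then the finite-dimensional distributions of $(\bS_N,\mathbf L_N)$ converge to those of $(\bB,\mathbf Z)$, where $\mathbf Z$ is a vector of Hermite processes independent of $\bB$.
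\end{Thm}

We write $F$ for the spectral measure of $\{X_n\}$ on the circle $(-\pi,\pi]$. Since $\gamma(n)\to0$, it has no atoms, so $(X_1,\ldots,X_N)$ has a positive density. On the circle, densities, convolutions and integrals with no measure indicated refer to $d\lambda/2\pi$. We denote by $K_N$ the Fej\'er kernel. A \emph{filter} is a real, even, finitely supported sequence $a=(a_j)$, and $\hat a(\lambda)=\sum_ja_je^{ij\lambda}$.

We use two standard facts about Wick products of centered jointly Gaussian variables \cite[Chapters 3 and 4]{Janson}. If $P$ is the orthogonal projection on a closed subspace $E$ of the Gaussian space, then
\begin{equation}\label{e:wick1}
\E\big[\wick{V_1\cdots V_m}\mid\sigma(E)\big]=\wick{(PV_1)\cdots(PV_m)} .
\end{equation}
Moreover, for finite sums,
\begin{equation}\label{e:wick2}
\Big\|\sum_n\wick{V_{n,1}\cdots V_{n,m}}\Big\|_2^2\le m!\,\Big\|\sum_nV_{n,1}\otimes\cdots\otimes V_{n,m}\Big\|^2 .
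\end{equation}
Recall that $H_m(V)=\wick{V^m}$ when $V$ has unit variance.

\section{Conditional convergence results}\label{s:results}

Let $\cA_N$ be $\sigma$-fields. We say that \emph{$\bS_N\Rightarrow\bB$ given $\cA_N$} if
\begin{equation}\label{e:def}
\E[\Phi(\bS_N)\mid\cA_N]\longrightarrow\E\Phi(\bB)\quad\text{in }L^1
\end{equation}
for every bounded continuous $\Phi$ on $D[0,1]^J$. Thus $\bS_N$ becomes independent of the events of $\cA_N$, uniformly over these events.

We begin with linear statistics, for which nothing beyond \eqref{e:cov} is assumed.

\begin{Thm}\label{t:lin}\textbf{(Linear Case.)}
Let $E_N$ be closed subspaces of the Gaussian space spanned by $\{X_n\}$, with orthogonal projections $P_N$. Then $\bS_N\Rightarrow\bB$ given $\sigma(E_N)$ for every $\bG$ if and only if
\[
\delta_N:=\frac1N\sum_{n=1}^N\E(P_NX_n)^2\longrightarrow0 .
\]
\end{Thm}

\begin{Cor}\label{c:lin}
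Let $\bg(x)=x$.
\begin{enumerate}[(a)]
\item If $M_N\sum_{|n|\le N}\gamma(n)^2=o(N)$, then $\bS_N\Rightarrow\bB$ given $\cF_N$ for every $\bG$.
\item This conclusion holds for all designs with $M_N=o(N)$ if and only if $F$ is absolutely continuous.
\end{enumerate}
\end{Cor}

Both statements are proved in Section \ref{s:lin}.

\begin{Rem}
To recover the independence in Theorem \ref{t:old}, let $E_N$ be the spectral subspace of the frequencies $|\lambda|\le N^{-1/2}$. Then $\delta_N=F([-N^{-1/2},N^{-1/2}])\to0$. By the reduction principle and the uniform integrability estimate of \cite{DM} (see \cite[Section 4.2]{BT}), the frequencies outside $[-A/N,A/N]$ contribute little to $\mathbf L_N(t)$ when $A$ and $N$ are large. Hence $\mathbf L_N(t)-\E[\mathbf L_N(t)\mid\sigma(E_N)]\to0$ in $L^2$.
\end{Rem}

For nonlinear $\bg$ we assume that $F$ has a density $f$ such that
\begin{equation}\label{e:spec}
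\operatorname{ess\,inf}f>0,\qquad f(\lambda)\ge c|\lambda|^{-2d}L(1/|\lambda|)\quad\text{for a.e. $\lambda$ near }0 .
\end{equation}
This holds for fractional Gaussian noise and for invertible FARIMA series. No upper bound or smoothness is required.

The answer involves the functions whose sums can be read off from the sums of $\bg$. For $x\in\R^m$, write $\Sigma_mh(x)=h(x_1)+\cdots+h(x_m)$, and let
\[
\cV=\big\{h\in\cH:\ \text{for every $m\ge1$, $\Sigma_mh$ is a.e. equal to a Borel function of $\Sigma_m\bg$}\big\}.
\]
This is a closed subspace of $\cH$ which depends only on $\bg$.

\begin{Thm}\label{t:main}\textbf{(General Mixed Case.)}
Assume \eqref{e:spec}. Let $\bg$ be any Borel function, and take any designs with $M_N=o(N)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\bS_N\Rightarrow\bB$ given $\cF_N^*$;
\item $\bS_N\Rightarrow\bB$ given $\cF_N$;
\item $\sigma(G_j,h)=0$ for all $h\in\cV\cap\cS$ and $j=1,\ldots,J$.
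\end{enumerate}
In particular, they hold for every $\bG$ if and only if $\cV\cap\cS=\{0\}$.
\end{Thm}

The proof is in Section \ref{s:main}. The space $\cV$ is usually the obvious one, as the following proposition, proved in Appendix \ref{a:V}, shows.

\begin{Pro}\label{p:V}
Let $g_1,\ldots,g_{J'}\in\cH$. Then $\cV=\mathrm{span}\{g_1,\ldots,g_{J'}\}$ in each of the following cases:
\begin{enumerate}[(a)]
\item for some $m$, the law of $\Sigma_m\bg$ under $\phi^{\otimes m}$ has a nonzero absolutely continuous part;
\item $\bg$ takes its values in a coset of a discrete subgroup of $\R^{J'}$.
\end{enumerate}
Condition (a) holds if the $g_j$ are real analytic and linearly independent.
\end{Pro}

Thus (i) holds for every $\bG$ when $\bg$ is a single LRD function whose law is lattice or not purely singular. It also holds for every $\bG$ when the $g_j$ are real analytic LRD functions of distinct ranks, since every nonzero linear combination of them is then LRD.

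\begin{Rem}
Theorem \ref{t:main} also describes what happens when (iii) fails. Under \eqref{e:spec}, $\sigma$ is an inner product on $\cS$ equivalent to the usual one, by \eqref{e:sm} below. Write $\bG=\bG'+\bG''$, where $\bG'$ is the $\sigma$-orthogonal projection on $\cV\cap\cS$. The partial sums of $\bG'$ at the design points are $\cF_N$-measurable, and the theorem applies to $\bG''$.
\end{Rem}

\begin{Eg}
Assume \eqref{e:spec} and $d<1/4$, so that $\kappa=2$. Let $g$ and $G$ be the centered versions of
\[
\mathbf 1_{\{x>-1\}}+\sqrt2\,\mathbf 1_{\{x>1\}}\qquad\text{and}\qquad \mathbf 1_{\{x>-1\}}-\mathbf 1_{\{x>1\}} .
\]
Their ranks are $1$ and $2$, so their sums tend to a fractional Brownian motion and an independent Brownian motion. However, the number $\sum_{n\le N}g(X_n)$ reveals how often each of the two levels was exceeded, and so it determines $\sum_{n\le N}G(X_n)$. Here $\cV\cap\cS$ is spanned by the even function $G$. Conditional convergence fails for $G$, and holds for every odd SRD function.
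\end{Eg}

We turn to the total variation distance $\TV$. Consider the condition
\begin{itemize}
\item[(D)] for some $m$, the conditional law of $\Sigma_m\bG$ given $\Sigma_m\bg$ under $\phi^{\otimes m}$ has, with positive probability, a nonzero absolutely continuous part.
\end{itemize}
By the last assertion of Proposition \ref{p:V}, applied to $(\bG,\bg)$, it holds when all the $G_j$ and $g_j$ together are linearly independent real analytic elements of $\cH$.

\begin{Thm}\label{t:tv}\textbf{(Convergence in Total Variation.)}
In the setting of Theorem \ref{t:main}, suppose that (iii) holds and that the $G_j$ are linearly independent. Let $0<t_1<\cdots<t_k=1$. Then
\begin{equation}\label{e:tv}
\E\,\TV\Big(\mathrm{Law}\big(\bS_N(t_1),\ldots,\bS_N(t_k)\mid\cF_N^*\big),\ \mathrm{Law}\big(\bB(t_1),\ldots,\bB(t_k)\big)\Big)\longrightarrow0
\end{equation}
if and only if (D) holds. The same is true with $\cF_N$ in place of $\cF_N^*$.
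\end{Thm}

The proof is in Section \ref{s:tv}. By \eqref{e:tv}, the joint law of $(\bS_N(t_l))_{l\le k}$ and $(\bT(n_i))_{i\le M_N}$ approaches the product of its two marginals in total variation.

\begin{Eg}
Assume \eqref{e:spec} and $1/3<d<3/8$, so that $\kappa=4$. Then \eqref{e:tv} holds for $\bg=(H_1,H_2,H_3+H_4)$ and $G=H_4$ whenever $M_N=o(N)$, although the sums of $G$ enter the observations.

For $d<1/4$, take instead $G=H_2$ and $g(x)=H_2(x)+[x]+1/2$. Then $g$ has rank $1$ and its law has a density, so (i) holds. But $\Sigma_mG-\Sigma_mg\in\frac12\mathbb Z$, so (D) and \eqref{e:tv} fail.
\end{Eg}

The next theorem, proved in Section \ref{s:poly}, shows that the number of observations cannot be increased, however they are placed.

\begin{Thm}\label{t:poly}\textbf{(Polynomial Case.)}
Assume \eqref{e:spec}, and let $g_1,\ldots,g_{J'}$ be centered LRD polynomials of distinct ranks. For any designs, $\bS_N\Rightarrow\bB$ given $\cF_N$ for every $\bG$ if and only if $M_N=o(N)$.
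\end{Thm}

\begin{Rem}
Theorems \ref{t:main} and \ref{t:poly} are false under \eqref{e:cov} alone. Let $d>1/4$ and $1-2d<\beta<1/2$. There is a singular probability measure on the circle with Fourier coefficients $O(|n|^{-\beta})$ \cite{Salem}. Symmetrize it, and average it with the spectral measure of fractional Gaussian noise with memory parameter $d$. The result satisfies \eqref{e:cov}, and Corollary \ref{c:lin}(b) gives a counterexample with $\bg(x)=x$.
\end{Rem}

We have proved the following statement only for $\bg(x)=x$ or under \eqref{e:spec}.

\begin{Con}
If $F$ is absolutely continuous and the components of $\bg$ are among $H_1,\ldots,H_{\kappa-1}$, then $\bS_N\Rightarrow\bB$ given $\cF_N$ whenever $M_N=o(N)$.
\end{Con}

\section{Proofs of the conditional convergence results}\label{s:proofs}

The following reformulation of \eqref{e:def} is used throughout.

\begin{Lem}\label{l:crit}
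We have $\bS_N\Rightarrow\bB$ given $\cA_N$ if and only if, for all $\cA_N$-measurable $\eta_N$ with $|\eta_N|\le1$, the two coordinates of every subsequential weak limit $(\bB,\eta)$ of $(\bS_N,\eta_N)$ are independent. In that case \eqref{e:def} holds for every bounded Borel $\Phi$ which is a.s. continuous at $\bB$. If moreover $\bG$ is polynomial, then $\E[\bS_N(1)\mid\cA_N]\to0$ in $L^2$.
\end{Lem}

\begin{proof}
Multiplying \eqref{e:def} by a continuous function of $\eta_N$ and taking expectations gives the independence. Conversely, let $\Phi$ be bounded and a.s. continuous at $\bB$, and let $\eta_N$ be the sign of $\E[\Phi(\bS_N)\mid\cA_N]-\E\Phi(\bB)$. The $L^1$ norm of this difference is $\E[\eta_N(\Phi(\bS_N)-\E\Phi(\bB))]$. It tends to $0$, since the pairs $(\bS_N,\eta_N)$ are tight and all their limits have independent coordinates. The last assertion follows by truncation, because $\bS_N(1)$ is bounded in $L^4$ by hypercontractivity.
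\end{proof}

\subsection{Proof of Theorem \ref{t:lin} and Corollary \ref{c:lin}}\label{s:lin}

We show that the directions in $E_N$ have little influence on $\bS_N$. A related use of directional influences on Wiener chaos appears in \cite{HMP}.

\begin{proof}[Proof of Theorem \ref{t:lin}]
Suppose that $\delta_N\to0$. Fix $t$ and $m\ge\kappa$, and put $X_n'=X_n-P_NX_n$. On the $m$-fold tensor product, the projection $I-(I-P_N)^{\otimes m}$ is dominated by the sum of the $m$ commuting projections which apply $P_N$ to one factor. By \eqref{e:wick2} and symmetry,
\begin{equation}\label{e:infl}
\frac1N\Big\|\sum_{n=1}^{[Nt]}\big(H_m(X_n)-\wick{(X_n')^m}\big)\Big\|_2^2
\le\frac{m\,m!}N\sum_{n,l=1}^{[Nt]}\E(P_NX_n\,P_NX_l)\,\gamma(n-l)^{m-1}.
\end{equation}
The right-hand side is $m\,m!\sum_n\hat\nu_N(n)\gamma(n)^{m-1}$, where $\nu_N$ is the measure with density
\[
\frac1N\,\E\Big|\sum_{n=1}^{[Nt]}e^{in\lambda}P_NX_n\Big|^2 .
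\]
This measure has mass at most $\delta_N$. It is dominated by the measure obtained by deleting $P_N$, whose Fourier coefficients are at most $|\gamma(n)|$ in modulus. By Lemma \ref{l:major}, \eqref{e:infl} tends to $0$.

Truncating Hermite expansions with the help of \eqref{e:sigma}, we see that $\bS_N(t)$ is within $o(1)$ in $L^2$ of a function of $\{X_n'\}$. Since $\{X_n'\}$ is independent of $\sigma(E_N)$, the criterion of Lemma \ref{l:crit} is satisfied.

Conversely, take $\bG=H_m$ with $m\ge\kappa$ even. By \eqref{e:wick1},
\[
\big\|\E[\bS_N(1)\mid\sigma(E_N)]\big\|_2^2=\frac{m!}N\sum_{n,l=1}^N\big(\E(P_NX_n\,P_NX_l)\big)^m\ge m!\,\delta_N^m ,
\]
where we kept the diagonal terms and used Jensen's inequality. Lemma \ref{l:crit} gives $\delta_N\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:lin}]
Here $\cF_N=\sigma(E_N)$ with $\dim E_N\le M_N$. Let $\Gamma$ be the covariance matrix of $(X_n)_{1\le n\le N}$. The covariance matrix of $(P_NX_n)_{1\le n\le N}$ is dominated by $\Gamma$ and has rank at most $M_N$. If $Q$ is the projection on its range, then
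\[
N\delta_N\le\mathrm{tr}(Q\Gamma)\le\Big(M_NN\sum_{|n|\le N}\gamma(n)^2\Big)^{1/2},
\]
which proves (a). If $F$ has a density $f$, then also $\mathrm{tr}(Q\Gamma)\le RM_N+N\int(f-R)_+$ for every $R>0$. Hence $M_N=o(N)$ implies $\delta_N\to0$.

Suppose now that $F$ has a singular part of mass $s>0$, carried by a symmetric Lebesgue-null set $U$. Fix $p\in(0,1)$, and let $\zeta_n$ be i.i.d. Bernoulli$(p)$ variables independent of $\{X_n\}$. Choose a filter with $\hat a$ so close to $\mathbf 1_U$ in $L^2(F+d\lambda)$ that
\[
\E\Big(X_n-\frac1p\sum_ja_j\zeta_{n+j}X_{n+j}\Big)^2=\int(1-\hat a)^2dF+\frac{1-p}p\int\hat a^2\le1-\frac s2 .
\]
Take the design formed by $0$, $N$, and the points $n-1,n$ for which $\zeta_n=1$, $1\le n\le N$. It reveals each such $X_n$, so the average of $\delta_N$ over $\zeta$ is at least $s/2-o(1)$. Also $\delta_N\le1$, and $M_N\le3pN$ with probability tending to one. Thus, for all large $N$, some deterministic design has $M_N\le3pN$ and $\delta_N\ge s/4$. Letting $p\to0$ slowly with $N$ and applying Theorem \ref{t:lin} completes the proof.
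\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{s:main}

Classical theorems on one sum conditioned on another treat independent summands under lattice or density assumptions; see \cite{Holst1,Holst2}, and \cite{DT} for an approach by Stein's method. We instead prove that the conditional mean of $\bS_N$ vanishes, and conclude by L\'evy's characterization of Brownian motion. The reduction to one block and the use of a variance seminorm are modeled on Varadhan's nongradient method \cite[Chapter 7]{KL}.

We first split off a white noise. Let $\epsilon^2=\frac12\operatorname{ess\,inf}f$ and $\rho^2=1-\epsilon^2$. We may assume that
\[
X_n=\rho Y_n+\epsilon\xi_n ,
\]
where the $\xi_n$ are i.i.d. standard normal and $Y=\{Y_n\}$ is an independent stationary Gaussian series with unit variance and spectral density $f_1=(f-\epsilon^2)/\rho^2$. Since $f_1\ge f/2$, it satisfies \eqref{e:spec}. The auto-covariance of $Y$ is $r(n)=\gamma(n)/\rho^2$ for $n\ne0$. Hence, for $m\ge\kappa$,
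\begin{equation}\label{e:sm}
s_m=1-\rho^{2m}+\rho^{2m}\sum_nr(n)^m\ge\epsilon^2 .
\end{equation}
Given $Y$, the $X_n$ are independent with densities $p(Y_n,\cdot)$, where $p(y,\cdot)$ is the $N(\rho y,\epsilon^2)$ density. The shift $\theta$ of $(Y,\xi)$ is mixing.

Let $\cK$ be the Hilbert space of square-integrable functions $\psi$ of $(Y,X_0)$ with $\E[\psi\mid Y]=0$. The shifts of any $\psi\in\cK$ are orthogonal. Define $\Pi:\cK\to\cH$ by $(\Pi\psi)(X_0)=\E[\psi\mid X_0]$, and put
\[
v_b(\psi)=\Big\|\E\Big[\sum_{n=1}^b\psi\circ\theta^n\ \Big|\ Y,\bT(b)\Big]\Big\|_2^2\le b\|\psi\|_2^2 .
\]
The first lemma treats a single long block.

\begin{Lem}\label{l:block}
If $\psi\in\cK$ and $\Pi\psi\perp\cV$, then $v_b(\psi)=o(b)$ as $b\to\infty$.
\end{Lem}

\begin{proof}
Let $\cN$ be the set of $\psi\in\cK$ with $v_b(\psi)=o(b)$. It is a closed subspace. We construct elements of $\cN$ and then identify its orthogonal complement.

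\emph{Step 1: elements of $\cN$.} Call $w$ a \emph{weight} if it is a bounded function of $Y$, has $\E w=1$, and vanishes when $|Y_0|$ exceeds some constant. Let $w_1,\ldots,w_m$ be weights. Let $\nu$ be a bounded, compactly supported Borel function on $\R^m$ such that
\begin{equation}\label{e:nu}
\int\nu(x)\varphi(\Sigma_m\bg(x))\,dx=0\qquad\text{for all bounded Borel }\varphi .
\end{equation}
Let $\nu_j$ be the integral of $\nu$ over all variables except the $j$th. Then $\int\nu_j(x)dx=0$, so $\psi^{(j)}=w_j\nu_j(X_0)/p(Y_0,X_0)$ is a bounded element of $\cK$. We claim that
\begin{equation}\label{e:gen}
\psi^{(1)}+\cdots+\psi^{(m)}\in\cN .
\end{equation}

For a tuple $\bn=(n_1,\ldots,n_m)$ of distinct elements of $\{1,\ldots,b\}$, set
\[
\Psi_\bn=\nu(X_{n_1},\ldots,X_{n_m})\prod_{j=1}^m\frac{w_j\circ\theta^{n_j}}{p(Y_{n_j},X_{n_j})},
\qquad U_b=b^{1-m}\sum_\bn\Psi_\bn .
\]
The $\Psi_\bn$ are uniformly bounded. Conditioning on $Y$ and on the $X_n$ with $n\notin\bn$, and using \eqref{e:nu}, we find that $\E[\Psi_\bn\mid Y,\bT(b)]=0$. It therefore suffices to show that $U_b$ is within $o(\sqrt b)$ in $L^2$ of $\sum_{j}\sum_{n=1}^b\psi^{(j)}\circ\theta^n$.

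We apply Hoeffding's projection \cite{Hoeffding} conditionally on $Y$. We have
\[
\E[\Psi_\bn\mid Y,X_{n_j}]=(\psi^{(j)}\circ\theta^{n_j})\prod_{l\ne j}w_l\circ\theta^{n_l}.
\]
The remainder $R_\bn=\Psi_\bn-\sum_j\E[\Psi_\bn\mid Y,X_{n_j}]$ satisfies $\E[R_\bn\mid Y,X_n]=0$ for every $n$. Hence $R_\bn$ and $R_{\bn'}$ are orthogonal unless the tuples have at least two elements in common. There are $O(b^{2m-2})$ such pairs, so $b^{1-m}\sum_\bn R_\bn$ is bounded in $L^2$. What is left of $U_b$ equals
\[
\sum_{j=1}^m\sum_{n=1}^b c_{j,n}\,\psi^{(j)}\circ\theta^n,
\qquad c_{j,n}=\prod_{l\ne j}\Big(\frac1b\sum_{i=1}^bw_l\circ\theta^i\Big)+O(1/b).
\]
The $c_{j,n}$ are functions of $Y$. By the ergodic theorem they tend to $1$ in $L^2$, uniformly in $n$. Since $\psi^{(j)}$ is bounded and its shifts are orthogonal given $Y$, replacing every $c_{j,n}$ by $1$ costs $o(\sqrt b)$ in $L^2$. This proves \eqref{e:gen}.

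\emph{Step 2: the complement of $\cN$.} Let $\chi=\chi(Y,X_0)\in\cK$ be orthogonal to $\cN$. For a weight $w$, put $h_w(x)=\E[w\chi(Y,x)]$. This function is locally square-integrable, because $p$ is bounded below on compact sets. By \eqref{e:gen}, the function
\[
W(x)=h_{w_1}(x_1)+\cdots+h_{w_m}(x_m)
\]
satisfies $\int\nu(x)W(x)dx=0$ for every $\nu$ as in Step 1. Equip the cube $[-R,R]^m$ with the uniform law, and take $\nu=\eta-\E[\eta\mid\Sigma_m\bg]$ on the cube, with $\eta$ bounded and arbitrary. It follows that $W=\varphi_R(\Sigma_m\bg)$ a.e. on the cube for some Borel $\varphi_R$. Taking the upper limit of $\varphi_R$ along the integers shows that $W$ is a.e. a Borel function of $\Sigma_m\bg$ on $\R^m$.

Fix a weight $w_0$ and put $h=h_{w_0}$. With all $w_j=w_0$, we see that $\Sigma_mh$ is a function of $\Sigma_m\bg$ for every $m$. With $m=2$, we see that $h_w(x_1)+h(x_2)$ is a.e. symmetric, so $h_w-h$ is a.e. constant for every weight $w$. Consequently, for every bounded, compactly supported $\beta$ with zero integral,
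\[
\E\Big[w\int\beta(x)\big(\chi(Y,x)-h(x)\big)dx\Big]=0 .
\]
The weights span all bounded functions of $Y$ which vanish for large $|Y_0|$, so the inner integral is zero a.s. Using the countably many $\beta$ which are differences of normalized indicators of rational intervals, we conclude that $\chi=h(X_0)-u(Y)$ for some measurable $u$.

We check that $h\in L^2(\phi)$. Let $h_R$ and $u_R$ be the truncations of $h$ and $u$ at $\pm R$. Then $|h_R(X_0)-u_R(Y)|\le|\chi|$. Since $\E[H_m(X_0)\mid Y]=\rho^mH_m(Y_0)$,
\[
(1-\rho^2)\operatorname{Var}h_R(X_0)\le\E\operatorname{Var}(h_R(X_0)\mid Y)\le\|\chi\|_2^2 .
\]
By Fatou's lemma $\iint(h(x)-h(x'))^2\phi(dx)\phi(dx')<\infty$, so $h\in L^2(\phi)$. After subtracting a constant from $h$ and $u$, we have $h\in\cV$ and $u(Y)\in L^2$.

If now $\psi\in\cK$ and $\Pi\psi\perp\cV$, then $\E\psi\chi=\langle\Pi\psi,h\rangle=0$. As $\chi\perp\cN$ was arbitrary, $\psi\in\cN$.
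\end{proof}

For a square-integrable function $\psi$ of $(Y,\xi)$, define the seminorm, possibly infinite,
\[
\sn{\psi}=\lim_{\delta\downarrow0}\ \limsup_{N\to\infty}\ \sup\ \frac1{\sqrt N}\Big\|\E\Big[\sum_{n=1}^N\psi\circ\theta^n\ \Big|\ \cF_N^*\Big]\Big\|_2 ,
\]
where the supremum is over the designs with $M_N\le\delta N$. Dropping the conditioning gives
\begin{equation}\label{e:bounds}
\sn{\psi}\le\|\psi\|_2\quad(\psi\in\cK),\qquad\qquad\sn{G(X_0)}\le C\|G\|\quad(G\in\cS).
\end{equation}
Write $\psi\sim\psi'$ if $\sn{\psi-\psi'}=0$. By telescoping, $\psi\sim\psi\circ\theta^j$. Also $\psi\sim\psi'$ whenever the two have the same conditional expectation given the whole series $\{X_n\}$.

\begin{Lem}\label{l:blocks}
If $\psi\in\cK$ and $\Pi\psi\perp\cV$, then $\psi\sim0$.
\end{Lem}

\begin{proof}
Given $Y$, the restrictions of $\{X_n\}$ to the different blocks and to the complement of $[1,N]$ are independent. The conditional expectation given $Y$ and $\cF_N^*$ therefore splits into orthogonal terms, one for each block:
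\[
\Big\|\E\Big[\sum_{n=1}^N\psi\circ\theta^n\ \Big|\ Y,\cF_N^*\Big]\Big\|_2^2=\sum_{i=1}^{M_N}v_{n_i-n_{i-1}}(\psi).
\]
By Lemma \ref{l:block}, for each $\tau>0$ we have $v_b(\psi)\le\tau b+C_\tau$ for all $b$. The sum is thus at most $\tau N+C_\tau M_N$, and $\sn{\psi}^2\le\tau$.
\end{proof}

Define a bounded operator $A:\cH\to\cK$ by
\[
AH_m=\frac{H_m(X_0)-\rho^mH_m(Y_0)}{1-\rho^{2m}},\qquad m\ge1 .
\]
By \eqref{e:wick1}, $\Pi A$ is the identity. Hence Lemma \ref{l:blocks} gives
\begin{equation}\label{e:reduce}
\psi\sim A\Pi\psi\quad(\psi\in\cK),\qquad\qquad Ah\sim0\quad(h\in\cV^\perp).
\end{equation}
The next lemma is where short and long memory are told apart.

\begin{Lem}\label{l:key}
\textup{(a)} $G(X_0)\sim A\Lambda G$ for every $G\in\cS$.\quad\textup{(b)} $AH_m\sim0$ for $1\le m<\kappa$.
\end{Lem}

\begin{proof}
Let $\{Z_n\}$ be obtained from $Y$ by the bounded transfer function $1/f_1$. Its spectral density is $1/f_1$, and $\E Z_nY_l=\mathbf 1_{\{n=l\}}$. Thus $Z_n$ and $(\rho/\epsilon)\xi_n$ have the same covariance with every $X_l$, and so the same projection on the span of $\{X_l\}$. For a filter $a$ and $m\ge1$, we use \eqref{e:wick1} and then shift each term to obtain
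\[
Q^a:=\sum_ja_j\wick{Z_jY_0^{m-1}}\ \sim\ \frac\rho\epsilon\sum_ja_j\xi_jH_{m-1}(Y_0)\ \sim\ \frac\rho\epsilon\,\xi_0\sum_ja_jH_{m-1}(Y_j).
\]
The last expression belongs to $\cK$. By \eqref{e:wick1}, $\E[\xi_0H_{m-1}(Y_j)\mid X_0]=\epsilon(\rho r(j))^{m-1}H_m(X_0)$. Hence \eqref{e:reduce} gives
\begin{equation}\label{e:Qa}
Q^a\sim\rho^m\ell(a)\,AH_m,\qquad\text{where }\ \ell(a)=\sum_ja_jr(j)^{m-1}.
\end{equation}

For $m=1$ this yields $Z_0\sim\rho AH_1$. Moreover $\sn{Z_0}^2\le\lim_N\int K_N/f_1=0$, because $1/f_1$ is bounded and tends to $0$ at the origin. This proves (b) for $m=1$.

Let $m\ge2$. Let $f_{m-1}$ be the $(m-1)$-fold convolution power of $f_1$, and let $\omega$ be the finite even measure with density $f_{m-1}/f_1$. Then $\ell(a)=\int\hat af_1\,d\omega$, and the functions $\hat a$ are dense among the real even functions in $L^2(\omega)$. By Lemma \ref{l:parseval},
\begin{equation}\label{e:dich}
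\int f_1^2\,d\omega=\sum_nr(n)^m<\infty\quad(m\ge\kappa),\qquad\qquad\int f_1^2\,d\omega=\infty\quad(m<\kappa).
\end{equation}

Put $\iota=1$ if $m\ge\kappa$, and $\iota=0$ otherwise. The series $V_n=\iota Y_n-\sum_ja_jZ_{n+j}$ has spectral density $\iota f_1-2\iota\hat a+\hat a^2/f_1$. By \eqref{e:wick2},
\[
\frac1N\Big\|\sum_{n=1}^N\wick{V_nY_n^{m-1}}\Big\|_2^2\le m!\int\big(\iota f_1-2\iota\hat a+\hat a^2/f_1\big)\,(K_N*f_{m-1}).
\]
As $N\to\infty$, we may replace $K_N*f_{m-1}$ by $f_{m-1}$ in each of the three terms. For the first term, if present, this follows from \eqref{e:dich}. For the other two it holds because they are bounded and $K_N*f_{m-1}\to f_{m-1}$ in $L^1$. Since $\wick{V_0Y_0^{m-1}}=\iota H_m(Y_0)-Q^a$, we deduce from \eqref{e:Qa} that
\begin{equation}\label{e:approx}
\sn{\,\iota H_m(Y_0)-\rho^m\ell(a)AH_m\,}^2\le m!\int(\iota f_1-\hat a)^2\,d\omega .
\end{equation}

Suppose that $m<\kappa$. The functional $\hat a\mapsto\ell(a)$ is unbounded for the norm of $L^2(\omega)$. Otherwise it would be represented by an even $u\in L^2(\omega)$. The finite measures $u\omega$ and $f_1\omega$ would have the same Fourier coefficients, so $u=f_1$, contrary to \eqref{e:dich}. We can therefore keep $\ell(a)=1$ and let $\int\hat a^2d\omega\to0$ in \eqref{e:approx}. This proves (b).

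Suppose that $m\ge\kappa$. Let $\hat a\to f_1$ in $L^2(\omega)$. Then $\ell(a)\to\sum_nr(n)^m$, so \eqref{e:approx} gives $H_m(Y_0)\sim\rho^m\big(\sum_nr(n)^m\big)AH_m$. By \eqref{e:sm},
\[
H_m(X_0)=(1-\rho^{2m})AH_m+\rho^mH_m(Y_0)\sim s_mAH_m .
\]
This is (a) for $G=H_m$. The general case follows by linearity and \eqref{e:bounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Clearly (i) implies (ii). Assume (ii), and let $h\in\cV\cap\cS$. The variable $N^{-1/2}\sum_{n=1}^Nh(X_n)$ is a.s. a function of $\bT(N)$. By Theorem \ref{t:BM}, it converges jointly with $\bS_N$ to a Gaussian variable whose covariance with $B_j(1)$ is $\sigma(G_j,h)$. Lemma \ref{l:crit}, applied to its hyperbolic tangent, shows that this limit is independent of $\bB$. This proves (iii).

Assume (iii). By \eqref{e:bounds}, the set $\{h\in\cH:Ah\sim0\}$ is a closed subspace. It contains $\cV^\perp$ by \eqref{e:reduce}, and $\cS^\perp$ by Lemma \ref{l:key}(b). It therefore contains
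\[
\overline{\cV^\perp+\cS^\perp}=(\cV\cap\cS)^\perp .
\]
Condition (iii) says that $\Lambda G_j$ lies in this space. Lemma \ref{l:key}(a) now gives
\begin{equation}\label{e:zero}
\sn{G_j(X_0)}=0,\qquad j=1,\ldots,J .
\end{equation}

Fix $0\le s<t\le1$. Let $\mathcal G_N$ be generated by the $X_n$ outside the window $([Ns],[Nt]]$ and by the sums of $\bg(X_n)$ over the intersections of the blocks with this window. Then $\cF_N^*\subset\mathcal G_N$, and $\bS_N(u)$ is $\mathcal G_N$-measurable for $u\le s$. Up to a shift, $\mathcal G_N$ is a $\sigma$-field $\cF_{N'}^*$ with $N'=[Nt]-[Ns]$ and at most $M_N=o(N')$ blocks. Thus \eqref{e:zero} implies
\begin{equation}\label{e:mart}
\E[\bS_N(t)-\bS_N(s)\mid\mathcal G_N]\longrightarrow0\quad\text{in }L^2 .
\end{equation}

Let $\eta_N$ be $\cF_N^*$-measurable with $|\eta_N|\le1$, and let $(\bB,\eta)$ be a subsequential limit of $(\bS_N,\eta_N)$. The increments of $\bS_N$ are bounded in $L^2$, so \eqref{e:mart} yields
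\[
\E\big[(\bB(t)-\bB(s))\,\varphi(\eta,\bB(u_1),\ldots,\bB(u_l))\big]=0
\]
for all $u_1,\ldots,u_l\le s$ and all bounded continuous $\varphi$. Hence $\bB$ is a continuous martingale in the filtration $\sigma(\eta,\bB(u):u\le t)$. Its quadratic covariations are $t\sigma(G_i,G_j)$, since they are determined by its paths. By L\'evy's characterization, $\bB$ is a Brownian motion in this filtration, and so it is independent of $\eta$. Lemma \ref{l:crit} gives (i).

The last assertion of the theorem follows because $\sigma(h,h)\ge\epsilon^2\|h\|^2$ on $\cS$, by \eqref{e:sm}.
\end{proof}

\subsection{Proof of Theorem \ref{t:tv}}\label{s:tv}

Write $Q^v$ for the translate of a measure $Q$ by a vector $v$. Call a probability measure $Q$ \emph{$\delta$-smooth} if $\TV(Q,Q^v)\le1-\delta$ for all $|v|\le\delta$. Translations are continuous in $L^1$, so every $Q$ with a nonzero absolutely continuous part is $\delta$-smooth for some $\delta>0$. The following bound is a standard consequence of Mineka's coupling \cite{Mineka}.

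\begin{Lem}\label{l:mineka}
If $Q$ is a convolution of probability measures of which $n$ are $\delta$-smooth, then $\TV(Q,Q^w)\le(1+|w|/\delta)(\delta n)^{-1/2}$ for all $w$.
\end{Lem}

\begin{proof}
Let $|v|\le\delta$. Each $\delta$-smooth factor dominates $(\mu+\mu^v)/2$ for some measure $\mu$ of mass $\delta$. Hence $Q$ is a mixture of translates of the laws of $v\cdot\mathrm{Bin}(l,1/2)$, where $l$ has the $\mathrm{Bin}(n,\delta)$ distribution. The distance between $\mathrm{Bin}(l,1/2)$ and its unit translate is its largest atom, which is at most $(l+1)^{-1/2}$. Since $\E(l+1)^{-1}\le(\delta n)^{-1}$, we get $\TV(Q,Q^v)\le(\delta n)^{-1/2}$. Now divide $w$ into $\lceil|w|/\delta\rceil$ equal steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tv}]
By the measurable Lebesgue decomposition of kernels, (D) fails for a given $m$ exactly when $(\Sigma_m\bg,\Sigma_m\bG)$ lies a.e. in a Borel subset of $\R^{J'}\times\R^J$ whose sections in $\R^J$ are all Lebesgue-null. So the condition is unchanged if $\phi^{\otimes m}$ is replaced by any law with a positive density.

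If (D) fails, take such a set with $m=N$. It shows that the conditional law of $\bS_N(1)$ is singular, given any $\sigma$-field for which $\bT(N)$ is measurable. On the other hand, $\bB(1)$ has a density by \eqref{e:sm}. The distance in \eqref{e:tv} is then $1$, for both $\cF_N$ and $\cF_N^*$.

Suppose that (D) holds for $m$. By convexity, it suffices to treat $\cF_N^*$. Divide the integers into consecutive \emph{cells} of length $m$. Let $Q_i$ be the conditional law of the sum of $\bG(X_n)$ over the $i$th cell, given $Y$ and the sum of $\bg(X_n)$ over that cell. Given $Y$, the variables in a cell have a positive joint density. So there is $\delta>0$ such that $Q_0$ is $\delta$-smooth with positive probability.

Put $t_0=0$. Retain the cells which lie inside one block and inside one of the intervals $([Nt_{l-1}],[Nt_l]]$. Among the cells meeting $[1,N]$, at most $M_N+k+1=o(N)$ are lost. By the ergodic theorem for $\theta^m$, with probability tending to one each of the $k$ intervals contains at least $cN$ retained cells for which $Q_i$ is $\delta$-smooth.

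Let $\mathcal C_N$ be generated by $Y$, the sums of $\bg(X_n)$ over the retained cells, and all the $X_n$ outside these cells. Then $\cF_N^*\subset\mathcal C_N$. Given $\mathcal C_N$, the sums of $\bG(X_n)$ over the retained cells are independent with laws $Q_i$.

Let $\mu_N$ be the conditional law of $(\bS_N(t_l)-\bS_N(t_{l-1}))_{l\le k}$ given $\cF_N^*$, and let $\mu$ be the law of the corresponding increments of $\bB$. We apply Lemma \ref{l:mineka} to each increment, conditionally on $\mathcal C_N$ and with translations of order $\sqrt N$. Averaging over $\mathcal C_N$, we obtain
\[
\limsup_N\E\,\TV(\mu_N,\mu_N^z)\le C|z|,\qquad z\in\R^{kJ}.
\]
Let $\phi_\tau$ be the $N(0,\tau^2I)$ law on $\R^{kJ}$. Integration in $z$ gives $\limsup_N\E\,\TV(\mu_N,\mu_N*\phi_\tau)\le C\tau$.

Let $q_N$ and $q$ be the densities of $\mu_N*\phi_\tau$ and $\mu*\phi_\tau$. By Theorem \ref{t:main} and Lemma \ref{l:crit}, $q_N(z)\to q(z)$ in mean for each $z$. By dominated convergence,
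\[
\E\,\TV(\mu_N*\phi_\tau,\mu*\phi_\tau)=\int\E\big(q(z)-q_N(z)\big)_+\,dz\longrightarrow0 .
\]
Finally, $\TV(\mu*\phi_\tau,\mu)\to0$ as $\tau\to0$, because $\mu$ has a density. This proves \eqref{e:tv}.
\end{proof}

\subsection{Proof of Theorem \ref{t:poly}}\label{s:poly}

\begin{proof}
Sufficiency follows from Theorem \ref{t:main} and Proposition \ref{p:V}. For necessity, suppose that $M_N\ge cN$ along a subsequence. At most $cN/2$ blocks are longer than $2/c$. Passing to a further subsequence, we find a fixed $b$ such that at least $c'N$ blocks have length $b$, with $c'>0$.

Let $q$ be the degree of $g_1$, and put $T=\sum_{j=1}^bg_1(X_j)$. The even powers of $T$ are linearly independent. So some nonzero finite linear combination $\Psi$ of them is orthogonal to all polynomials in $X_1,\ldots,X_b$ of degree less than $\kappa$. After normalization, its homogeneous part of top degree is $(\sum_{j=1}^bX_j^q)^{2l}$ for some $l$, and $m:=2lq\ge\kappa$. By \eqref{e:wick1},
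\begin{equation}\label{e:pos}
\E[\Psi H_m(X_n)]=m!\Big(\sum_{j=1}^b\gamma(j-n)^q\Big)^{2l}\ge0,\qquad n\in\mathbb Z .
\end{equation}
This is strictly positive for some $n\in[1,b]$, since $q!\sum_{j,n=1}^b\gamma(j-n)^q=\operatorname{Var}\sum_{j=1}^bH_q(X_j)>0$.

Let $W_N$ be the sum of the shifts of $\Psi$ to all the blocks of length $b$. It is $\cF_N$-measurable. Since $\Psi$ is a finite combination of Wick products of degree at least $\kappa$, its covariance with its shift by $n$ is $O(\max_{|u|<b}|\gamma(n+u)|^\kappa)$. Hence $\|W_N\|_2^2=O(N)$. For $\bG=H_m$, \eqref{e:pos} gives $\E[\bS_N(1)W_N]\ge c\sqrt N$. Therefore $\|\E[\bS_N(1)\mid\cF_N]\|_2$ is bounded below along the subsequence, and conditional convergence fails by Lemma \ref{l:crit}.
\end{proof}

\appendix
\section{Sums determined by other sums}\label{a:V}

\begin{proof}[Proof of Proposition \ref{p:V}]
The span of the $g_j$ is contained in $\cV$. Conversely, let $h\in\cV$. Write $\Sigma_mh=\varphi_m(\Sigma_m\bg)$, and let $\mu_m$ be the law of $\Sigma_m\bg$ under $\phi^{\otimes m}$. Then
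\begin{equation}\label{e:cauchy}
\varphi_{m+m'}(s+t)=\varphi_m(s)+\varphi_{m'}(t)\qquad\mu_m\otimes\mu_{m'}\text{-a.e.}
\end{equation}

(a) The convolution of two bounded integrable functions is continuous. After doubling $m$, we may thus assume that $\mu_m$ dominates a positive multiple of Lebesgue measure on an open ball $O$. In particular $\varphi_m\in L^2(O)$. By \eqref{e:cauchy}, $\varphi_m(s)+\varphi_m(t)$ is a function of $s+t$ on $O\times O$. Applying $\partial_{s_j}-\partial_{t_j}$ in the sense of distributions shows that each $\partial_j\varphi_m$ is constant on $O$. After subtracting a linear combination of the $g_j$ from $h$, we may assume that $\varphi_m$ equals a constant $e$ a.e. on $O$.

It follows that $\varphi_{lm}=le$ Lebesgue-a.e. on the dilated ball $lO$, for every $l\ge1$. By \eqref{e:cauchy}, for $\mu_m$-a.e. $t$ and all $l$, we also have $\varphi_{(l+1)m}=le+\varphi_m(t)$ Lebesgue-a.e. on $lO+t$. For large $l$, this ball overlaps $(l+1)O$. Hence $\varphi_m(t)=e$. So $\Sigma_mh$ is a.e. constant, and $h=0$.

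(b) Fix an atom $a_0$ of $\mu_1$. If two tuples of atoms have the same length and the same sum, then the sums of $\varphi_1$ over them agree. Therefore $a-a_0\mapsto\varphi_1(a)-\varphi_1(a_0)$ extends to a homomorphism from the group generated by the differences $a-a_0$ into $\R$. This group is discrete, so it has a basis of vectors which are linearly independent over $\R$. The homomorphism is thus the restriction of a linear map. Since $h$ and $\bg$ are centered, $h$ is a linear combination of the $g_j$.

Finally, if the $g_j$ are centered, real analytic and linearly independent, their derivatives are linearly independent. Hence there are points $x_1,\ldots,x_{J'}$ at which the vectors $\bg'(x_i)$ form a basis. The map $\Sigma_{J'}\bg$ is a diffeomorphism near $(x_1,\ldots,x_{J'})$, which gives (a).
\end{proof}

\section{Two lemmas on Fourier coefficients}\label{a:fourier}

For a finite measure $\nu$ on the circle, write $\hat\nu(n)=\int e^{in\lambda}d\nu$. The first lemma rests on the classical majorant argument with the Fej\'er kernel; compare \cite[Chapter 7]{Montgomery}.

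\begin{Lem}\label{l:major}
Let $0\le\nu_i\le\mu_i$ be finite measures on the circle with $|\hat\mu_i(n)|\le C|\gamma(n)|$ for all $i$ and $n$. If $\hat\nu_i(0)\to0$, then $\sum_n|\hat\nu_i(n)|\,|\gamma(n)|^{\kappa-1}\to0$.
\end{Lem}

\begin{proof}
Since $|\hat\nu_i(n)|\le\hat\nu_i(0)$, it suffices to show that the tails of the series are small uniformly in $i$. As $K_{2R}\ge0$,
\begin{equation}\label{e:major}
\sum_{|n|\le R}|\hat\nu_i(n)|^2\le2\iint K_{2R}(x-y)\,d\nu_i\,d\nu_i\le2\iint K_{2R}(x-y)\,d\mu_i\,d\mu_i\le C\sum_{|n|\le2R}\gamma(n)^2 .
\end{equation}
If $\kappa=2$, the $\hat\nu_i$ are bounded in $\ell^2$, and the Cauchy--Schwarz inequality finishes the proof.

If $\kappa\ge3$, then $d\ge1/4$. For $d>1/4$, Karamata's theorem bounds \eqref{e:major} by $CR\gamma(R)^2$ for large $R$. By the Cauchy--Schwarz inequality and regular variation,
\[
\sum_{R\le|n|<2R}|\hat\nu_i(n)|\,|\gamma(n)|^{\kappa-1}\le CR\gamma(R)^\kappa\le C\sum_{R\le n<2R}\gamma(n)^\kappa .
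\]
For $d=1/4$ we have $\kappa=3$, and the same argument bounds the left-hand side by $R^{-1/2+o(1)}$. Both bounds are summable over dyadic $R$.
\end{proof}

\begin{Lem}\label{l:parseval}
Let $f_1$ and $r$ be as in Section \ref{s:main}, and let $f_j$ be the $j$-fold convolution power of $f_1$. Then $\int f_1f_{m-1}$ equals $\sum_nr(n)^m$ for $m\ge\kappa$, and is infinite for $2\le m<\kappa$.
\end{Lem}

\begin{proof}
Let $m\ge\kappa$, and let $\nu_i$ have density $f_1\mathbf 1_{\{f_1>i\}}$. By Lemma \ref{l:major}, $\sum_n|\hat\nu_i(n)||r(n)|^{m-1}\to0$. For large $i$, Fej\'er's theorem in $L^1$ and absolute convergence give
\[
\int f_1\mathbf 1_{\{f_1\le i\}}f_{m-1}=\lim_N\int f_1\mathbf 1_{\{f_1\le i\}}(K_N*f_{m-1})=\sum_n\big(r(n)-\hat\nu_i(n)\big)r(n)^{m-1}.
\]
Letting $i\to\infty$ proves the first assertion.

Write $\gamma(x)=L(x)x^{2d-1}$ for large real $x$. We claim that $f_j(\lambda)\ge c_j\lambda^{-1}\gamma(1/\lambda)^j$ for a.e. small $\lambda>0$. For $j=1$ this is \eqref{e:spec}. The induction step follows by restricting the convolution integral to $[\lambda/3,2\lambda/3]$ and using the uniform convergence theorem for $L$. Hence, for some $R$,
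\[
\int f_1f_{m-1}\ge c\int_0^{1/R}\lambda^{-2}\gamma(1/\lambda)^m\,d\lambda=c\int_R^\infty\gamma(x)^m\,dx ,
\]
which is infinite when $m<\kappa$.
\end{proof}

\end{document}
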